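\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\newcommand{\wg}{$W$-generically}

\begin{document}

\title{A short proof of generic local duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

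\begin{abstract}
Let $P$ be a prime of height $h$ in a Noetherian ring $R$ such that $R_P$ is
Cohen-Macaulay, let $\om$ be a finitely generated $R$-module such that $\om_P$ is a
canonical module for $R_P$, and let $E:=H^h_P(\om)$. Hochster and Yao proved that for
every finitely generated module $M$, after one element outside $P$ is inverted,
$H^i_P(M)\cong\Hom_R(\Ext_R^{h-i}(M,\om),E)$ for all $i\ge0$, and the annihilators of the
powers of $P$ filter these modules with factors that are free over $R/P$. We give a short
proof of all parts of their theorem, without spectral sequences or derived categories.
The point is that the generic injectivity of $E$ needs to be tested only on the module
$R/P$. The argument also shows that one localization kills $\Ext^i_R(M,E)$ for all
$i\ge1$, and that the duality holds for all $i\in\Z$ with no hypothesis of excellence.
\end{abstract}

\maketitle

\section{Introduction}

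All rings in this paper are commutative and Noetherian, with identity. We write $\N$ for
the set of nonnegative integers.

Let $P$ be a prime of height $h$ in a ring $R$, and put $A:=R/P$. Suppose that $R_P$ is
Cohen-Macaulay and that $\om$ is a finitely generated $R$-module that localizes at $P$ to a
canonical module. Put $E:=H^h_P(\om)$. The main theorem on generic local duality of
Hochster and Yao \cite[Theorem~2.19]{HY25} says that, near $P$, the module $E$ behaves like
an injective hull of a residue field. In particular, for each finitely generated module $M$
there is an element $g\notin P$ such that
\[
H^i_P(M)_g\;\cong\;\Hom_R\bigl(\Ext_R^{h-i}(M,\om),\,E\bigr)_g\qquad\text{for all } i\ge 0,
\]
and each of these modules has an ascending filtration with $A_g$-free factors of finite
rank. This generalizes a theorem of K.~E.~Smith \cite{Sm18} on power series rings over
$A$, and it underlies the results of \cite{HY25} on base change and purity exponents.
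Lyu and Meng \cite[Appendix~A]{LM25} have extended it to dualizing complexes. For related
work on generic freeness of local cohomology, see \cite{CCS20, CS23}.

We give a short proof of this theorem, which is Theorem~\ref{main} below. The main
difficulty is to show that $\Ext^1_R(M,E)$, which need not be finitely generated, is killed
by inverting one element. For $M=A$ there is no difficulty, since
$\Ext^1_R(A,E)$ is generically the finitely generated module $\Ext_R^{h+1}(A,\om)$, which
vanishes at $P$. This one case implies all the others. Indeed,
$\Ext^1_R(M,E)=\varinjlim_n\Ext^1_R(M/P^nM,E)$, and after one localization all the modules
$M/P^nM$ are iterated extensions of copies of $A$. The rest of the proof consists of
applying Hom to the \v{C}ech complex of $\om$.

The conclusion is somewhat stronger than that of \cite{HY25}. In part (a) of
Theorem~\ref{main} the element $g$ does not depend on $i$, and part (e) holds in negative
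degrees without the assumptions of excellence and finite Krull dimension. Two details of
the statement in \cite{HY25} need correction: the direction of the natural transformation
in (e), and the set from which $g$ is chosen in (b). Remarks~\ref{arrow} and~\ref{setW}
give examples showing that these changes are forced.

The proof is in \S\ref{genld}. It uses ideas of Smith \cite{Sm18}, of Greco and Marinari
\cite{GM78}, and of Hochster and Yao; these are identified in \S\ref{compare}, where we
also compare the proofs. Our references for background are \cite{BH93, Mat87}.

\section{Generic local duality}\label{genld}

\begin{notation}\label{not1}
Let $R$ be a ring, $P$ a prime ideal, $A:=R/P$, and $W\subseteq R\sm P$ a set that maps
onto $A\sm\{0\}$. A statement holds \emph{\wg} if it holds after base change to $R_g$ for
some $g\in W$. To \emph{shrink} $R$ is to replace it by $R_g$ for some $g\in R\sm P$, and to
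localize all modules and ideals accordingly. Local cohomology commutes with this
operation, as does $\Ext^i_R(L,-)$ for finitely generated $L$. A module is
\emph{$P$-torsion} if each of its elements is killed by a power of $P$.
\end{notation}

\begin{remark}\label{shrink}
(1) A finitely generated module that vanishes at $P$ becomes zero after shrinking. Hence a
finite sequence of maps of finitely generated modules that is exact at $P$ becomes exact
after shrinking.

(2) If $T$ is $P$-torsion and $g\equiv g'$ mod $P$, then $g-g'$ acts locally nilpotently,
so $T_g=T_{gg'}=T_{g'}$, naturally in $T$. In particular, $(R/P^n)_g=(R/P^n)_{g'}$.
Thus a statement about $P$-torsion modules that holds after shrinking holds \wg\
(cf.~\cite[Remark~2.15]{HY25}).
\end{remark}

\subsection{Normally free modules}

\begin{definition}
A finitely generated $R$-module $M$ is \emph{normally free} if $P^nM/P^{n+1}M$ is $A$-free
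for every $n\in\N$. This property is preserved by shrinking.
\end{definition}

The next lemma is a case of Grothendieck's graded generic freeness theorem
\cite[Theorem~14.4]{Eis95}. For completeness we recall the standard proof by leading terms.

\begin{lemma}[Generic freeness]\label{free}
Every finitely generated $R$-module $M$ becomes normally free after shrinking.
\end{lemma}

\begin{proof}
Write $\gr_PM=F/U$, where $F$ is a graded free module of finite rank over
$A[X_1,\dots,X_s]$. Fix a monomial order on $F$, and let $\Lambda$ be the set of leading
monomials of nonzero elements of $U$. By Dickson's lemma, there are $u_1,\dots,u_t\in U$
such that every member of $\Lambda$ is a multiple of the leading monomial of some $u_k$.
Let $a\ne0$ be the product of the leading coefficients of the $u_k$. Division by the $u_k$
shows that the monomials outside $\Lambda$ span $(F/U)_a$ over $A_a$. They are independent,
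since clearing denominators in a nontrivial relation would give an element of $U$ with
leading monomial outside $\Lambda$. So $(\gr_PM)_a$ has a homogeneous basis, and it suffices
to invert a preimage of $a$ in $R$.
\end{proof}

\subsection{A vanishing criterion}

The following result needs no hypothesis on $R_P$.

\begin{lemma}[Key Lemma]\label{key}
Suppose that $R$ is normally free, and let $T$ be a $P$-torsion module with
$\Ext^1_R(A,T)=0$. Then for every normally free module $M$:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\Ext^i_R(M,T)=0$ for all $i\ge1$.
\item The module $N:=\Hom_R(M,T)$ is the union of the submodules $N_n:=\Ann_NP^n$, and
$N_{n+1}/N_n\cong\Hom_A(P^nM/P^{n+1}M,\,\Ann_TP)$ for all $n\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
A module is $P$-torsion if and only if all its associated primes contain $P$, so the
injective hull of a $P$-torsion module is $P$-torsion. Hence $T$ has an injective
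resolution $I^\bullet$ by $P$-torsion modules. Since $M$ is finitely generated, every map
$M\to I^j$ kills some $P^nM$. Thus
$\Hom_R(M,I^\bullet)=\varinjlim_n\Hom_R(M/P^nM,I^\bullet)$, and so
\begin{equation}\label{lim}
\Ext^i_R(M,T)=\varinjlim_n\,\Ext^i_R(M/P^nM,\,T)\qquad(i\ge0).
\end{equation}

(1) Suppose that $\Ext^i_R(A,T)=0$ for some $i\ge1$. Each $M/P^nM$ has a finite filtration
with factors $A$, so $\Ext^i_R(M,T)=0$ by \eqref{lim}. This applies in particular to the
module $P$, which is normally free because $R$ is. Therefore
$\Ext^{i+1}_R(A,T)\cong\Ext^i_R(P,T)=0$, and (1) follows by induction on $i$.

(2) We have $N_n=\Hom_R(M/P^nM,T)$, so $N=\bigcup_nN_n$ by \eqref{lim}. Now apply
$\Hom_R(-,T)$ to
\[
0\to P^nM/P^{n+1}M\to M/P^{n+1}M\to M/P^nM\to0
\]
and use that $\Ext^1_R(M/P^nM,T)=0$.
\end{proof}

\subsection{The main result}

\begin{notation}\label{not2}
In addition to Notation~\ref{not1}, assume that $R_P$ is Cohen-Macaulay of dimension $h$,
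with residue field $\kappa$, and that $\om$ is a finitely generated $R$-module such that
$\om_P$ is a canonical module for $R_P$. Put $E:=H^h_P(\om)$, and let $M$ be a finitely
generated $R$-module.
\end{notation}

\begin{discussion}[Canonical modules]\label{canon}
We use only the following facts about $\om_P$; see \cite[\S3.3]{BH93}.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Every system of parameters of $R_P$ is a regular sequence on $\om_P$.
\item The homothety map $R_P\to\Hom_{R_P}(\om_P,\om_P)$ is bijective, and
$\Ext^i_{R_P}(\om_P,\om_P)=0$ for $i\ge1$.
\item The injective dimension of $\om_P$ is $h$, and $\Ext^h_{R_P}(\kappa,\om_P)\cong\kappa$.
\end{enumerate}
\end{discussion}

\begin{theorem}[Generic local duality]\label{main}
With Notation~\ref{not2}, the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is $g\in W$ such that $\Ext^i_R(M,E)_g=0$ for all $i\ge1$. Given finitely many
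finite sequences of finitely generated modules that are exact at $P$, the functor
$\Hom_R(-,E)$ \wg\ takes all of them to exact sequences.

\item If $M_P$ is killed by a power of $P$, then \wg\
\[
\Hom_R(M,E)\cong H^0_P\bigl(\Ext^h_R(M,\om)\bigr),
\]
a finitely generated module. One may omit $H^0_P$ if $W=R\sm P$ or if $M$ itself is killed
by a power of $P$. Moreover, \wg, $A\cong\Ann_EP$. At $P$ this identifies $\kappa$ with the
socle of $E_P$, which is an injective hull of $\kappa$.

\item \wg, $H^h_P(R)\cong\Hom_R(\om,E)$.

\item Let $N:=\Hom_R(M,E)$; for example, $N=\Ann_E\mathfrak a$ for an ideal $\mathfrak a$.
After localization at one element of $W$, the submodules $\Ann_NP^n$, $n\in\N$, have union
$N$, and all their successive quotients are $A$-free of finite rank.

\item There are an element $g_0\in W$, independent of $M$, and maps
\[
\eta^i_M\colon H^i_P(M)_{g_0}\longrightarrow
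\Hom_R\bigl(\Ext^{h-i}_R(M,\om),\,E\bigr)_{g_0}\qquad(i\in\Z),
\]
natural in $M$, with the following property. For each $M$ there is $g\in W$, divisible by
$g_0$ modulo $P$, such that $(\eta^i_M)_g$ is an isomorphism for all $i\in\Z$. Thus
$H^i_P(M)_g\cong\Hom_R\bigl(\Ext^{h-i}_R(M,\om),E\bigr)_g$ for all $i\in\Z$.

\item After localization at one element of $W$, the conclusion of {\rm(d)} holds for all the
modules $N=H^i_P(M)$, $i\in\Z$. In particular, they are free filterable relative to $P$ in
the sense of \cite{HY25}.
\end{enumerate}
\end{theorem}

\begin{proof}
The modules in the conclusions are $P$-torsion, so by Remark~\ref{shrink}(2) we may shrink
$R$ finitely many times. Choose $x_1,\dots,x_h\in P$ that map to a system of parameters of
$R_P$. By Discussion~\ref{canon}, Remark~\ref{shrink}(1) and Lemma~\ref{free}, we can
shrink, independently of $M$, so that:
\begin{enumerate}[label={\rm(\roman*)}]
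\item $x_1,\dots,x_h$ is a regular sequence on $\om$ and generates an ideal with radical $P$;
\item the homothety map $R\to\Hom_R(\om,\om)$ is bijective, and $\Ext^i_R(\om,\om)=0$ for
$1\le i\le h$;
\item $\Ext^h_R(A,\om)\cong A$ and $\Ext^{h+1}_R(A,\om)=0$;
\item $R$ is normally free.
\end{enumerate}
Let $C^\bullet$ be the \v{C}ech complex on the $x_k$, in which $C^0=R$ and $C^j$ is the
direct sum of the localizations of $R$ at the products of $j$ of the $x_k$. Then
$H^i_P(M)=H^i(M\otimes C^\bullet)$. By (i), the only cohomology of $\om\otimes C^\bullet$
is $E$, in degree $h$. So there are exact sequences
\begin{equation}\label{ses}
0\to Y_j\to\om\otimes C^j\to Y_{j+1}\to0\quad(1\le j\le h),
\qquad\text{with } Y_1=\om,\ \ Y_{h+1}=E.
\end{equation}
(If $h=0$ there are none, and $E=\om$.) Since $C^j$ is flat, for finitely generated $L$ we have
\begin{equation}\label{flat}
\Ext^i_R(L,\,\om\otimes C^j)\cong\Ext^i_R(L,\om)\otimes C^j .
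\end{equation}
We prove (b) first.

\smallskip
(b) Shrink so that a power of $P$ kills $M$, and hence also $\Ext^h_R(M,\om)$. For $L=M$ and
$j\ge1$ the modules \eqref{flat} are all zero, so the connecting maps of \eqref{ses} give
$\Ext^i_R(M,E)\cong\Ext^{h+i}_R(M,\om)$ for all $i\ge0$. The case $i=0$ proves the first
two sentences of (b). Taking $M=A$, which requires no shrinking, we get from (iii) that
\begin{equation}\label{socle}
\Ann_EP\cong A\qquad\text{and}\qquad\Ext^1_R(A,E)=0 .
\end{equation}
So the socle of $E_P$ is $\kappa$, and it is essential because $E_P$ is $P$-torsion. The
injectivity of $E_P$ is standard, and also follows from (a) by Baer's criterion.

\smallskip
(a) and (d) Shrink so that $M$ is normally free. By (iv) and \eqref{socle},
Lemma~\ref{key} applies with $T=E$, and it gives (d) and the first sentence of (a). For the
second sentence, shrink so that the given sequences are exact, break them into short exact
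sequences, and apply the first sentence to the right-hand term of each.

\smallskip
(c) By (ii) and \eqref{flat}, $\Ext^i_R(\om,\om\otimes C^j)=0$ for $1\le i\le h$ and all $j$.
So for $1\le j\le h$ the connecting maps of \eqref{ses} give injections
\[
\Ext^1_R(\om,Y_j)\hookrightarrow\Ext^2_R(\om,Y_{j-1})\hookrightarrow\cdots
\hookrightarrow\Ext^j_R(\om,Y_1)=0 .
\]
Hence $\Hom_R(\om,-)$ keeps the sequences \eqref{ses} exact. Since
$\Hom_R(\om,\om\otimes C^\bullet)\cong C^\bullet$ by (ii) and \eqref{flat}, we obtain an
exact sequence
\begin{equation}\label{res}
0\to C^0\to C^1\to\cdots\to C^h\to\Hom_R(\om,E)\to0,
\end{equation}
which proves (c).

\smallskip
(e) Let $G_\bullet$ be a resolution of $M$ by free modules of finite rank, and put
$K^\bullet:=\Hom_R(G_\bullet,\om)$ and $j:=h-i$. The sequence \eqref{res} is a flat
resolution of $\Hom_R(\om,E)$, and evaluation gives an isomorphism of complexes
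$G_\bullet\otimes\Hom_R(\om,E)\cong\Hom_R(K^\bullet,E)$. Define $\eta^i_M$ to be the composite
\[
H^i_P(M)\cong\Tor^R_j\bigl(M,\Hom_R(\om,E)\bigr)\cong H_j\bigl(\Hom_R(K^\bullet,E)\bigr)
\longrightarrow\Hom_R\bigl(H^j(K^\bullet),E\bigr),
\]
where the last map restricts a homomorphism $K^j\to E$ to the cocycles. Here
$H^j(K^\bullet)=\Ext^j_R(M,\om)$. The construction uses only (i)--(iv) and commutes with
localization. It is natural in $M$, because maps of modules lift to resolutions uniquely
up to homotopy.

Let $Q^j$ be the cokernel of $K^{j-1}\to K^j$. The $j$-cycles of $\Hom_R(K^\bullet,E)$ form
the module $\Hom_R(Q^j,E)$. By (a), we may shrink so that $\Hom_R(-,E)$ preserves the
exactness of the $h+1$ sequences
\[
0\to H^j(K^\bullet)\to Q^j\to K^{j+1}\qquad(0\le j\le h).
\]
This says precisely that $\eta^i_M$ is bijective for $0\le i\le h$.

For all other $i$, both sides are zero. This is clear for the source, and for the target
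when $j<0$. If $j>h$, then $\Ext^j_R(M,\om)_P=0$ by Discussion~\ref{canon}(3). But no
element of $R\sm P$ is a zerodivisor on $E$, since every nonzero submodule of $E$ meets
$\Ann_EP\cong A$. So $\Hom_R(\Ext^j_R(M,\om),E)=0$.

\smallskip
(f) Combine (e) with (d) for the modules $\Ext^j_R(M,\om)$, $0\le j\le h$.
\end{proof}

\begin{remark}\label{arrow}
In \cite{HY25} the natural transformation in (e) is printed in the opposite direction. The
inverse of $\eta^i_M$ is natural wherever it exists, but it need not extend to all
finitely generated modules. Take $R=\om=\Z$ and $P=0$, so that $h=0$ and $E=\Z$. Then
$\eta^0_M$ is the usual map from $M$ to its double dual $M^{**}$. A natural transformation
$M^{**}\to M$ is multiplication by some integer $n$ when $M=\Z$. Since $(\Z/m\Z)^{**}=0$,
naturality for $\Z\to\Z/m\Z$ shows that every $m\ge1$ divides $n$, so $n=0$. The same
argument applies over each ring $\Z[1/g]$.
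\end{remark}

\begin{remark}\label{setW}
In \cite{HY25} part (b) is stated without $H^0_P$ for every $W$. This requires one of the
extra conditions in (b), or a similar one. Take $R=\om=k[x]$ for a field $k$, with $P=(x)$,
$W=k\sm\{0\}$ and $M=R/(x-1)$. Then $M_P=0$ and $\Hom_R(M,E)=0$, while
$\Ext^1_R(M,R)\ne0$ and $W$ consists of units.
\end{remark}

\section{Comparison with earlier proofs}\label{compare}

\begin{discussion}[The proof of Hochster and Yao]
In \cite{HY25}, parts (a), (b) and (c) are obtained from the two spectral sequences of the
double complex $\Hom_R(G_\bullet,\om)\otimes C^\bullet$. For (a), the required terms
$H^j_P(\Ext^i_R(M,\om))$ are shown to vanish generically by bounding the dimension of each
$\Ext^i_R(M,\om)_P$ and choosing a system of parameters for it. Generic freeness enters
only afterwards, to prove (d). The case $i<0$ of (e) is handled for excellent rings of
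finite dimension, by applying openness of the Gorenstein locus to the idealization
$R\oplus\om$.

Here generic freeness is used first, and it gives (a) and (d) together from the single
case \eqref{socle}. This makes the spectral sequences, the dimension bounds and the
auxiliary systems of parameters unnecessary. Openness of the Gorenstein locus is replaced
by the remark that $R\sm P$ contains no zerodivisor on $E$. Classical local duality is not
used; it is recovered when $R$ is local with maximal ideal $P$.
\end{discussion}

\begin{discussion}[Sources of the ideas]
The closest precedent for Lemma~\ref{key} is \cite[Proposition~3.1]{Sm18}. There $R$ is an
$A$-algebra, and exactness of a relative Matlis dual is deduced from the Artin-Rees lemma
and $A$-linear splittings. In Lemma~\ref{key}, formula \eqref{lim} is a standard substitute
for the Artin-Rees lemma, and the condition $\Ext^1_R(A,T)=0$ replaces the splittings,
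which have no meaning when $R$ contains no copy of $A$. The induction on $i$ by way of the
module $P$ comes from the proof of Nagata's criterion for the Gorenstein property, where
$P$ is nilpotent; see \cite{GM78} and the proof of \cite[Theorem~24.6]{Mat87}. The
computation of the factors in Lemma~\ref{key}(2) is the one in \cite{HY25}. The passage
through Tor in (e) is that of \cite[Theorem~5.1]{Sm18} and \cite{HY25}.
\end{discussion}

\begin{discussion}[The extension of Lyu and Meng]
According to \cite[Remark~2.23]{HY25}, the results of \cite[A.1.7, A.1.8]{LM25} allow $\om$
to be a complex that is dualizing at $P$, and they use an earlier version of \cite{HY25}.
Lyu and Meng describe their appendix as following and slightly generalizing the method of
Hochster and Yao. We have not been able to examine the proofs in that appendix, so the
detailed comparison above is with \cite{HY25} only. We do not treat dualizing complexes here.
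\end{discussion}

\end{document}
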